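\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\prob}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\dec}{^\downarrow}
\newcommand{\dd}{{\rm d}}
\newcommand{\C}{{\cal C}}
\newcommand{\J}{{\cal J}}
\newcommand{\V}{{\cal V}}
\def\endpf{\hfill $\Box$ \vskip0.5cm}
\newtheorem{theorem}{\large Theorem}
\newtheorem{proposition}[theorem]{\large Proposition}
\newtheorem{lemma}[theorem]{\large Lemma}

\begin{document}

\title{Gap representations of partition structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}
A gap representation of a partition structure is a random binary sequence whose first $n$ digits, cut before each $1$, give the partition of $n$ for every $n$. Gnedin and Pitman described such sequences under the additional assumption that the ordered parts are consistent under sampling. We remove this assumption. A partition structure has a gap representation if and only if it is derived from a self-similar random set, and every Markov gap representation comes from a stationary regenerative set. The last part can be made a size-biased pick if and only if the probability of joining a block never exceeds the relative size of that block. In the power-law case, the partition derived from the normalised jumps of a subordinator has a gap representation of any kind if and only if the sum of the jumps is self-decomposable.

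\section{Introduction}

Let $\xi=(\xi_1,\xi_2,\ldots)$ be a random binary sequence with $\xi_1=1$. Cutting the first $n$ digits before each $1$ produces a composition $\C_n$ of $n$, for instance
$$110010\leftrightarrow(1,3,2).$$
Write $L_n$ for the last part of $\C_n$ and $\C_n\dec$ for the partition of $n$ formed by its parts. If parts are viewed as boxes filled with balls, then $\C_{n-1}$ results from $\C_n$ by removing the rightmost ball, so $(\C_n)$ is {\em right-consistent}. It is {\em uniform-consistent}, or a {\em composition structure}, if removing a uniformly chosen ball from $\C_n$ also gives the law of $\C_{n-1}$.

A sequence of random partitions $(\pi_n)$ with the latter property is a {\em partition structure}. We recall some of Kingman's theory \cite{csp}. Such a sequence records the block sizes of an exchangeable partition $(\Pi_n)$ of $\mathbb N$. The probability $p(\lambda)$ that $\Pi_n$ is a given set partition with block sizes $\lambda$ is the {\em exchangeable partition probability function} (EPPF). The ranked sequence $\pi_n/n$ converges coordinatewise in distribution to the {\em frequencies} $V=(V_1\ge V_2\ge\ldots)$, whose law determines the structure. A {\em size-biased pick} from $V$ equals $V_i$ with conditional probability $V_i$, and $0$ with the remaining probability. We put $\pi(\lambda)=\prob(\pi_n=\lambda)$ for $n=|\lambda|$, and write $\mu+r$ and $\lambda-r$ for a partition with one part $r$ added or removed.

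Following Nacu \cite{nacu}, call $\xi$ a {\em gap representation} of $(\pi_n)$ if
$$\C_n\dec\ed\pi_n\qquad\mbox{for all }n.$$
The model case is the Feller coupling for Ewens partitions \cite{abt}. Young \cite{young} studied this notion, and Nacu \cite[Section 4]{nacu} recorded as open the question of which partition structures have such a representation.

A random closed set $S\subset[0,\infty[$ is {\em self-similar} if $cS\ed S$ for all $c>0$. We always include $0$ in $S$. Let $V(S)$ be the ranked lengths of the components of $]0,1[\,\setminus S$, and let $A(S)=1-\max(S\cap[0,1])$ be the length of the {\em meander}. {\em Sampling from $S$} means placing $n$ independent uniform points in $[0,1]$, grouping those that lie in a common gap of $S$, leaving the others as singletons, and reading the group sizes from left to right. This yields a composition structure with frequencies $V(S)$ \cite{gnedin97}. The main results of Gnedin and Pitman are the following (see also the survey \cite[Section 5]{survey}).

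\begin{theorem}\label{GP}
{\em \cite[Theorems 2 and 10]{GP}}
A sequence of random compositions is both right-consistent and uniform-consistent iff it is obtained by sampling from a self-similar set $S$. In that case, the $1$'s of $\xi$ are the sites visited by an increasing time-homogeneous Markov chain iff $S=\{0\}\cup e^{-W}$ for a stationary regenerative set $W\subset\mathbb R$.
\end{theorem}

Theorem \ref{GP} does not cover all gap representations, even of Ewens partitions.

\vskip0.5cm\noindent
{\bf Example 1} In the Feller coupling the digits are independent, with $\prob(\xi_j=1)=\theta/(\theta+j-1)$. Change the law of $\C_6$ by adding a small $\epsilon>0$ to the probabilities of $(1,3,2)$ and $(3,1,1,1)$ and subtracting it from those of $(3,1,2)$ and $(1,3,1,1)$. Keep the later digits independent. The laws of $\C_5$ and of $(\C_6\dec,L_6)$ are unchanged, hence so is the law of every $\C_n\dec$. But the probability that uniform reduction of $\C_6$ gives $(1,2,2)$ grows by $\epsilon/2$, so uniform consistency is lost.
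\vskip0.5cm

Our first two results strengthen the two halves of Theorem \ref{GP}, by assuming consistency only of the unordered parts.

\begin{theorem}\label{main}
For a partition structure $(\pi_n)$ with frequencies $V$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $(\pi_n)$ has a gap representation.
\item[\rm(ii)] $(\pi_n)$ has a uniform-consistent gap representation.
\item[\rm(iii)] $V\ed V(S)$ for some self-similar set $S$.
\item[\rm(iv)] There are numbers $w(\mu,r)\ge0$, indexed by partitions $\mu$ (possibly empty) and integers $r\ge1$, such that for all such $\mu,r$ and all nonempty $\lambda$
\begin{gather}
\sum_{r\in\lambda}w(\lambda-r,r)=\pi(\lambda)=w(\lambda,1)+\sum_{r\in\lambda}w(\lambda-r,r+1),\label{flow}\\
w(\mu,r+1)\le w(\mu,r),\label{mono}
\end{gather}
where the sums run over the distinct part sizes of $\lambda$.
\end{itemize}
\end{theorem}

Let $m_{n,r}$ be the expected number of parts of $\C_n$ of size $r$. If $(\C_n\dec)$ is a partition structure, then
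\begin{equation}\label{mean}
m_{n-1,r}=\frac{n-r}{n}\,m_{n,r}+\frac{r+1}{n}\,m_{n,r+1},\qquad 1\le r<n.
\end{equation}

\begin{theorem}\label{markov}
Let the $1$'s of $\xi$ be the sites visited by an increasing time-homogeneous Markov chain started at $1$, possibly killed. If \eqref{mean} holds, then $(\C_n)$ is uniform-consistent. It is obtained by sampling from $\{0\}\cup e^{-W}$, where $W$ is empty with the probability of killing at the first step, and is otherwise a stationary regenerative set.
\end{theorem}

Young \cite{young} determined the gap representations with independent digits and those of renewal type. Both are special Markov cases, and Theorem \ref{markov} determines all the others.

Pitman and Yor \cite{RDD} found a necessary condition for (iii), in terms of the law of a size-biased pick from $V$. They also singled out the {\em strong sampling property} of $S$: given $V(S)$, the meander length $A(S)$ is a size-biased pick from $V(S)$. This property holds for the sets that Gnedin and Pitman \cite[Theorem 14]{GP} associate with the two-parameter family. We characterise the partition structures for which it can hold.

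\begin{theorem}\label{strong}
For a partition structure with EPPF $p$ and frequencies $V$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] For all partitions $\mu$ (possibly empty) and $r\ge1$, with $n=|\mu|+r$,
\begin{equation}\label{pred}
p(\mu,r+1)\le\frac rn\,p(\mu,r).
\end{equation}
\item[\rm(ii)] There is a gap representation in which, for every $n$, the last part $L_n$ is a size-biased pick from the parts given $\C_n\dec$.
\item[\rm(iii)] There is a uniform-consistent gap representation as in {\rm(ii)}.
\item[\rm(iv)] $V\ed V(S)$ for a self-similar set $S$ with the strong sampling property.
\end{itemize}
A representation as in {\rm(ii)} is generated by the rule
\begin{equation}\label{rule}
\prob(\xi_{n+1}=0\,|\,\xi_1,\ldots,\xi_n)=\frac nr\,\frac{p(\mu,r+1)}{p(\mu,r)},\qquad r=L_n,\quad\mu=\C_n\dec-r.
\end{equation}
\end{theorem}

Inequality \eqref{pred} says that, given $\Pi_n$, ball $n+1$ joins a block of size $r$ with probability at most $r/n$.

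\vskip0.5cm\noindent
{\bf Example 2} For the $(\alpha,\theta)$ partition with $0\le\alpha<1$ and $\theta>-\alpha$, this probability is $(r-\alpha)/(n+\theta)$. So \eqref{pred} reads $r\theta+n\alpha\ge0$, which is true. Rule \eqref{rule} gives the Feller coupling for $\alpha=0$, and the renewal sequence of \cite{bernoulli} for $\theta=0$.
\vskip0.5cm

For a large class of partitions \eqref{pred} is necessary even without strong sampling. Let $\nu$ be an infinite measure on $]0,\infty[$ with $\int(x\wedge1)\,\nu(\dd x)<\infty$. Let $\J$ be the ranked points of a Poisson process with intensity $\nu$, and $T$ their sum. The {\em Poisson--Kingman} structure ${\rm PK}(\nu)$ has frequencies $\J/T$ \cite{PK}. The law of $T$ is self-decomposable iff
\begin{equation}\label{sd}
\nu(\dd x)=k(x)\,\dd x/x\qquad\mbox{with $k$ nonincreasing,}
\end{equation}
see \cite[Corollary 15.11]{satobook}. With $\bar\nu(x)=\nu\,]x,\infty[$, consider the condition that for every $c>1$
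\begin{equation}\label{H}
\frac{(\bar\nu(x)-\bar\nu(cx))^2}{\bar\nu(x)}\ge(\log x)^2\qquad\mbox{for all sufficiently small }x.
\end{equation}
It holds whenever $\bar\nu$ is regularly varying at $0$ with a negative index.

\begin{theorem}\label{PKthm}
If \eqref{sd} holds, then ${\rm PK}(\nu)$ satisfies the conditions of Theorem {\rm\ref{strong}}. Conversely, if \eqref{H} holds and ${\rm PK}(\nu)$ has any gap representation, then \eqref{sd} holds.
\end{theorem}

Thus all generalised gamma partitions, with $k(x)$ proportional to $x^{-\alpha}e^{-bx}$, have gap representations. For $k(x)=x^{-\alpha}(1+\epsilon 1_{[1,2]}(x))$ with $0<\alpha<1$ there is none, however small $\epsilon>0$ is. Example 4 shows that \eqref{H} cannot be dropped.

For a general partition structure our criterion is the linear system in Theorem \ref{main}(iv), and we do not reduce it to a closed form. Section \ref{limits} rules out two natural candidates for one. Inequality \eqref{pred} is not necessary in general, and no criterion can involve only the values of $p$ on partitions with a bounded number of parts.

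\section{Self-similar arrangements}

\subsection{A scaling limit}

We use the following observation several times. Let $\cal E$ be a measurable family of closed sets such that $\{t>0:F/t\in{\cal E}\}$ is countable for every closed $F$. Then
\begin{equation}\label{null}
\prob(S\in{\cal E})=0\qquad\mbox{for every self-similar }S.
\end{equation}
Indeed, $\prob(S/t\in{\cal E})$ does not depend on $t$, and its integral over $t$ vanishes by Fubini's theorem.

The next lemma applies Krylov--Bogolyubov averaging to the group of dilations.

\begin{lemma}\label{limit}
For every random binary sequence $\xi$ with $\xi_1=1$ there is a self-similar set $S$ with the following property. If $\C_n\dec/n$, or $L_n/n$, or the pair of them converges in distribution, then the limit is distributed as $V(S)$, or $A(S)$, or the pair, respectively.
\end{lemma}
{\it Proof.} Let $\cal F$ be the space of closed subsets of the compact interval $[0,\infty]$ that contain both endpoints. It is compact in the Hausdorff topology, and each dilation acts continuously on it. Put $B=\{j-1:\xi_j=1\}\cup\{\infty\}$. Let $Q_M$ be the law of $e^{-\tau}B$, where $\tau$ is uniform on $[0,M]$ and independent of $\xi$. Dilation by $c$ changes $Q_M$ by at most $2|\log c|/M$ in total variation. So a weak limit of $Q_M$ along some sequence $M\to\infty$ is the law of a self-similar set $S$ (with $\infty$ adjoined).

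The image of $F\in\cal F$ under $x\mapsto x\wedge1$ depends continuously on $F$. Moving a closed subset of $[0,1]$ that contains $0$ and $1$ by Hausdorff distance $\epsilon$ changes each ranked gap length by at most $2\epsilon$. Hence $V$ is continuous on $\cal F$. The function $A$ is continuous at $F$ unless $1$ is the right endpoint of a gap of $F$. By \eqref{null}, this has probability zero for $S$. Thus the laws of $(V,A)$ under $Q_M$ converge along our sequence to the law of $(V(S),A(S))$.

For $n-1<t<n$, the components of $]0,t[\,\setminus B$ have the parts of $\C_n$ as their lengths, except that the last is shortened by $n-t$. So every coordinate of $(V(B/t),A(B/t))$ is within $2/t$ of the corresponding coordinate of $(\C_n\dec/n,L_n/n)$. A limit in distribution as $t\to\infty$ is preserved by averaging over $\log t$, and the claim follows.
\endpf

\subsection{The last part}

\begin{lemma}\label{chain}
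A gap representation of $(\pi_n)$ with
$$\prob(\C_n\dec=\mu+r,\ L_n=r)=w(\mu,r),\qquad n=|\mu|+r,$$
exists iff the nonnegative array $w$ satisfies \eqref{flow} and \eqref{mono}.
\end{lemma}
{\it Proof.} Given a representation, \eqref{flow} splits the event $\C_n\dec=\lambda$ according to $L_n$, and then according to $L_{n+1}$. Inequality \eqref{mono} holds because a last part $r+1$ was a last part $r$ one step earlier.

Conversely, start a Markov chain at $(\emptyset,1)$. From $(\mu,r)$ let it move to $(\mu,r+1)$ with probability $w(\mu,r+1)/w(\mu,r)$, writing the digit $0$. Otherwise let it move to $(\mu+r,1)$, writing $1$. We have $w(\emptyset,1)=1$. If the law of the $n$th state is given by $w$, then the next state is $(\mu,r+1)$ with probability $w(\mu,r+1)$. It is $(\lambda,1)$ with probability
$$\sum_{r\in\lambda}\big(w(\lambda-r,r)-w(\lambda-r,r+1)\big)=w(\lambda,1).$$
By induction the law is given by $w$ at every step, and \eqref{flow} shows that $\C_n\dec\ed\pi_n$.
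\endpf

The following is the argument of \cite[Theorem 3]{GP}, applied to the whole composition.

\begin{lemma}\label{last}
For a self-similar set $S$, the law of $\C_n$ is unchanged if the $n$ uniform points are replaced by $n-1$ uniform points and the point $1$. In particular, $L_n-1$ is a mixture of binomial$(n-1,A(S))$ variables.
\end{lemma}
{\it Proof.} Let $\rho$ be the largest sample point, and divide both $S$ and the sample by $\rho$. Given $\rho$, the other points become independent and uniform on $[0,1]$, and $S/\rho$ is a copy of $S$ independent of them.
\endpf

\subsection{Proof of Theorem \ref{main}}

If (i) holds, then $\C_n\dec/n\ed\pi_n/n$ converges in distribution to $V$, and Lemma \ref{limit} gives (iii). If (iii) holds, sampling from $S$ gives a composition structure with frequencies $V$. Its partition structure is therefore $(\pi_n)$, and it is right-consistent by Theorem \ref{GP}. This gives (ii), which contains (i). Finally, (i) and (iv) are equivalent by Lemma \ref{chain}.
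\endpf

\section{Markov sequences}

\subsection{Proof of Theorem \ref{markov}}

Put $\omega_{n,r}=\prob(L_n=r)$, and set $\omega_{n,r}=m_{n,r}=0$ for $r>n$. As in \cite[Lemma 5]{GP}, removing the last ball and counting parts of size $r$ gives
$$\omega_{n,r}-\omega_{n,r+1}=m_{n,r}-m_{n-1,r},\qquad 1\le r\le n.$$
By \eqref{mean} the right side equals $(rm_{n,r}-(r+1)m_{n,r+1})/n$. Downward induction on $r$ shows that $\omega_{n,r}=rm_{n,r}/n$. In terms of
$$b(i,j)=\omega_{i+j+1,\,i+1}\Big/\binom{i+j}{i},\qquad i,j\ge0,$$
recursion \eqref{mean} becomes $b(i,j)=b(i+1,j)+b(i,j+1)$, with $b(0,0)=1$. By Hausdorff's moment theorem, $b(i,j)=\ex\,A^i(1-A)^j$ for a random variable $A\in[0,1]$. That is, $L_n-1$ is a mixture of binomial$(n-1,A)$ variables. Hence $L_n/n\to A$ in distribution, and by Lemma \ref{limit} we have $A\ed A(S)$ for some self-similar $S$.

It follows that $X=-\log(1-A)$ is distributed as the first nonnegative point of the stationary set $-\log(S\setminus\{0\})$. Let $\Lambda$ be the intensity of the finite gap lengths of this set, per unit of the line. A gap of length greater than $y$ contains exactly one point at distance $y$ from its right end. So the usual Palm formula for forward recurrence times (compare \cite[Theorem 6]{GP}) gives
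$$\prob(X\in\dd y)={\tt d}\,\delta_0(\dd y)+\Lambda\,]y,\infty[\ \dd y+c\,\delta_\infty(\dd y),$$
where ${\tt d}\ge0$ and ${\tt d}+\int y\,\Lambda(\dd y)=1-c$. Here $c=\prob(A=1)=\lim_n\omega_{n,n}$ is the probability of killing at the first step.

Let $W$ be empty with probability $c$. Otherwise let it be the stationary regenerative set with drift $\tt d$ and L\'evy measure $\Lambda$. The first nonnegative point of the latter has the law of $X$ given $X<\infty$, see \cite[Section 5.1]{GP}. Therefore $S'=\{0\}\cup e^{-W}$ satisfies $A(S')\ed A$. The binary sequence $\xi'$ obtained by sampling from $S'$ is Markov by Theorem \ref{GP}, since mixing with the empty set affects only the transition out of the site $1$. By Lemma \ref{last}, $\xi'$ and $\xi$ have the same array $\omega$.

This array determines the law of a Markov sequence. Indeed, the site $i$ is visited with probability $\omega_{i,1}$. It is visited and followed by no visit to $i+1,\ldots,n$ with probability $\omega_{n,n-i+1}$. These numbers give the transition probabilities out of every site that can be visited. Hence $\xi\ed\xi'$.
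\endpf

\noindent
{\bf Remark.} Gnedin and Pitman expected the Markov hypothesis in \cite[Proposition 16]{GP} to be redundant, and it is. Under right consistency, the probability that the first part of $\C_n$ equals $r$ is the same for all $n>r$. Left regeneration then makes $\xi$ a renewal sequence, which is Markov.

\section{The strong sampling property}

\subsection{Proof of Theorem \ref{strong}}

For $n=|\mu|+r$, let $w(\mu,r)$ be the probability that the block of $\Pi_n$ containing $n$ has size $r$ and the other blocks have sizes $\mu$. By exchangeability this block is a size-biased pick. So (ii) asks precisely for a gap representation with this array $w$.

The first equation in \eqref{flow} is clear, and the second follows by restricting $\Pi_{n+1}$ to $\{1,\ldots,n\}$. If $f(\mu)$ is the number of set partitions of a $|\mu|$-element set with block sizes $\mu$, then
$$w(\mu,r)=\binom{n-1}{r-1}f(\mu)\,p(\mu,r),\qquad w(\mu,r+1)=\frac nr\binom{n-1}{r-1}f(\mu)\,p(\mu,r+1).$$
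Thus \eqref{mono} is the same as \eqref{pred}. Lemma \ref{chain} and its proof give the equivalence of (i) and (ii), together with the rule \eqref{rule}.

Assume (ii). The pair $(\C_n\dec,L_n)$ is distributed as $\pi_n$ together with the size of the block of $\Pi_n$ containing $1$. After division by $n$, it converges in distribution to $V$ together with a size-biased pick from $V$. Lemma \ref{limit} gives (iv).

Assume (iv), and sample from $S$ as in Lemma \ref{last}. Given $V(S)$, the length of the gap holding the point $1$ has the same law as the length of the gap holding an independent uniform point, where points of $S$ are assigned length $0$. So $(\C_n\dec,L_n)$ is distributed as the partition of a uniform sample together with the size of the group of one specified sample point. With Theorem \ref{GP} this proves (iii), which contains (ii).
\endpf

\subsection{Two obstructions to a simpler criterion}\label{limits}

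{\bf Example 3} Let $S=\{0\}\cup\{2^{j+\tau}:j\in\mathbb Z\}$ with $\tau$ uniform on $[0,1]$. Then $V(S)$ consists of a part $A<1/2$ and the parts $(1-A)2^{-j}$, $j\ge1$. With probability at least $1/2$, a size-biased pick is exactly twice as long as another part. By \eqref{null}, this has probability zero for the meander of any self-similar set. So this partition structure has a gap representation, but by Theorem \ref{strong} it violates \eqref{pred}.
\vskip0.5cm

The condition of Pitman and Yor involves only the values $p(n)$ on one-part partitions. Allowing any fixed number of parts cannot turn it into a characterisation.

\begin{proposition}\label{order}
For every $k$ there is a partition structure with no gap representation whose EPPF agrees with the Ewens EPPF for $\theta=1$ on all partitions with at most $k$ parts.
\end{proposition}
{\it Proof.} Enumerate the Ewens frequencies as $X_i=W_i\prod_{j<i}(1-W_j)$, with independent uniform $W_j$. The vector $(X_1,\ldots,X_{2k+2})$ has a positive continuous density on the open simplex. It is independent of the remaining frequencies normalised by their sum.

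Use the coordinates $y_i=X_{2i-1}$ and $s_i=X_{2i-1}+X_{2i}$ for $i\le k+1$. The density is bounded below on a small box inside the simplex. So the law of $(X_i)$ is a mixture with a component of positive weight under which $y_1,\ldots,y_{k+1}$ are uniform on half-open intervals of a common length $\delta$, independently of each other, of $(s_i)$ and of the normalised remainder.

In this component, replace $y_{k+1}$ by the unique point of its interval for which $y_1+\cdots+y_{k+1}\in\delta\mathbb Z$, keeping $(s_i)$ fixed. Any $k$ of the $y_i$ remain independent and uniform, so the joint law of any $k$ of the $X_i$ is unchanged. The formula
$$p(\lambda_1,\ldots,\lambda_\ell)=\sum_{i_1,\ldots,i_\ell\ {\rm distinct}}\ex\,X_{i_1}^{\lambda_1}\cdots X_{i_\ell}^{\lambda_\ell}$$
shows that $p$ is unchanged for $\ell\le k$.

There is now a fixed $z\in\,]0,1[$ that is a finite sum of frequencies with positive probability. This cannot happen for $V(S)$ with $S$ self-similar. Indeed, if $z$ is a finite sum of parts of $V(F/t)$, then $zt=b$ or $zt=b+t-g$. Here $b$ is a finite sum of gap lengths of $F$, and $g$ is the left endpoint of a gap. These equations allow only countably many $t$, so \eqref{null} applies. By Theorem \ref{main} there is no gap representation.
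\endpf

\section{Poisson--Kingman partitions}

We treat ranked sequences as multisets, and write $|\V|$ for the sum of $\V$. For a self-similar set $S$, let $\V_t=tV(S/t)$ be the component lengths of $]0,t[\,\setminus S$, and let $A_t=tA(S/t)$.

\subsection{The range of a Sato process}

Suppose $\nu(\dd x)=k(x)\,\dd x/x$. For later use, let $V$ have the law of $\J/T$ weighted by $h(T)$, where $h\ge0$ and $\ex\,h(T)=1$. The substitution $t=uT$ and the Palm formula for $\J$ give, for measurable $F\ge0$,
\begin{multline}\label{palm}
\int_0^\infty\dd t\ \ex\sum_iV_i\,F(tV\setminus\{tV_i\},\,tV_i)\\
=\int_0^\infty\frac{\dd u}{u}\int_0^\infty\dd a\ k(a/u)\,\ex\big[F(u\J,a)\,h(T+a/u)\big].
\end{multline}

\noindent
{\it Proof of the first assertion of Theorem {\rm\ref{PKthm}}.} Take $h=1$ and $k$ right-continuous, and define a measure $m$ by $m\,]x,\infty[\,=k(x)$. For each point $(u,y)$ of a Poisson process with intensity $u^{-1}\dd u\,m(\dd y)$, place a jump of size $uy$ at time $u$. The jumps up to time $u$ form a Poisson process with intensity $k(x/u)\,\dd x/x$, which is a copy of $u\J$. Their sum $T_u$ is the self-similar additive process of Sato \cite{sato91}.

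The closed range $S$ of $(T_u)$ is self-similar and has Lebesgue measure zero. Its gaps correspond to the jumps. Integrating over each gap and applying the Palm formula, we obtain
$$\int_0^\infty\dd t\ \ex\,F(\V_t\setminus\{A_t\},A_t)=\int_0^\infty\frac{\dd u}{u}\int m(\dd y)\int_0^{uy}\dd a\ \ex\,F(u\J,a).$$
This equals the right side of \eqref{palm}. Now choose $F(\V,a)=e^{-t}F_0(\V/t,a/t)$ with $t=|\V|+a$, and use self-similarity. It follows that $(V(S),A(S))$ is distributed as $\J/T$ together with a size-biased pick. This is condition (iv) of Theorem \ref{strong}.
\endpf

In the stable case this identity in law is a theorem of Pitman and Yor \cite{arcsine}. In the gamma case $S$ is a scale-invariant Poisson process, see Pitman and You \cite{you}.

\subsection{Necessity of self-decomposability}

Under \eqref{H}, the scale $u$ can be read from the small points of $u\J$. If $k$ increases somewhere, then having very many gaps of a certain length is exponentially less likely at a later scale than at an earlier one. Completed gaps persist, so the later scale would have to be crossed exponentially fast. We show that this is too improbable.

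Let $N_x(\V)$ be the number of elements of $\V$ greater than $x$. A Poisson variable with mean at most $M$ deviates from its mean by at least $d\le M$ with probability at most $2e^{-d^2/4M}$. Therefore \eqref{H} implies that for fixed $c>1$ and small $x$
\begin{equation}\label{dev}
\prob\Big(|N_y(\J)-\bar\nu(y)|\ge\frac{\bar\nu(x)-\bar\nu(cx)}3\Big)\le2e^{-(\log x)^2/36},\qquad y\in\{x,cx\}.
\end{equation}
Define
$$U(\V)=\inf\{u>0:\ N_x(\V)\le\bar\nu(x/u)\mbox{ for all sufficiently small }x\}.$$
This function is measurable, since $x$ and $u$ may be restricted to rationals. It is monotone in the counts $N_x$, and $U(c\V)=cU(\V)$.

\begin{lemma}\label{scale}
Under \eqref{H}, $U(\J)=1$ almost surely.
\end{lemma}
{\it Proof.} Fix $c>1$ and put $x_j=c^{-j}$. By \eqref{dev} and the Borel--Cantelli lemma, $\bar\nu(x_{j-1})<N_{x_j}(\J)<\bar\nu(x_{j+1})$ for all large $j$. The first inequality gives $U(\J)\ge1/c$. The second gives $U(\J)\le c^2$, by monotonicity in $x$. Let $c\downarrow1$.
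\endpf

\noindent
{\it Proof of the second assertion of Theorem {\rm\ref{PKthm}}.} By Theorem \ref{main} there is a self-similar set $S$ with $\V_t\ed t\J/T$ for each $t$. The counts $N_x(\V_t)$ are nondecreasing in $t$, hence so is $U_t=U(\V_t)$. By Lemma \ref{scale},
\begin{equation}\label{joint}
(\V_t,U_t)\ed(t\J/T,\ t/T).
\end{equation}
Let $0\le\psi\le1$ be continuous and supported in some $[a,b]\subset\,]0,\infty[$, and put $g(u)=\int\psi(ux)\,\nu(\dd x)$. It suffices to prove that every such $g$ is nondecreasing. For then the image of $\nu$ under the logarithm has a nonpositive distributional derivative, which is \eqref{sd}.

Suppose some $g$ is not nondecreasing. As $g$ is continuous, there are $0<u_0<u_1<u_2$ and $\eta>0$ with $g(u_0)>2\eta$ and
$$g(u)\le g(u_0)-2\eta\qquad(u_1\le u\le u_2).$$
All estimates below are for a parameter $z\to\infty$. Put
$$X_t=\prod_{v\in\V_t}(1+z\psi(v)),$$
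and let $Y_t$ be the same product without the component adjacent to $t$, if there is one. Then
\begin{equation}\label{Y}
\frac{X_t}{1+z}\le Y_t\le(1+z)^{t/a},\qquad Y_t\le X_{t'}\quad(t'\ge t).
\end{equation}
Weighting the Poisson process $u\J$ by such a product multiplies the total mass by $e^{zg(u)}$. It also adds an independent Poisson number, with mean $zg(u)$, of independent points in $[a,b]$. Call their sum $\Sigma_u$. By \eqref{joint} and the substitution $t=uT$, for measurable $f\ge0$,
\begin{equation}\label{tilt}
\int_0^\infty\ex\big[X_t\,f(U_t,t)\big]\frac{\dd t}{t}=\int_0^\infty e^{zg(u)}\,\ex f(u,\,uT+\Sigma_u)\,\frac{\dd u}{u}.
\end{equation}
Let $H=\int_{u_0}^{u_2}e^{zg(u)}\dd u/u$. By continuity, $H$ is at least a constant times $e^{z(g(u_0)-\eta)}$. So $H\to\infty$, and the values of $u$ with $g(u)\le g(u_0)-2\eta$ contribute only $O(He^{-\eta z})$ to it.

\vskip0.2cm\noindent
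{\it Step 1: a lower bound.} The remaining values of $u$ lie in $[u_0,u_1]$, and $g$ is bounded away from $0$ on them. For a suitable constant $C$, the probability that $uT+\Sigma_u\in[z/C,Cz]$ tends to $1$ uniformly over these $u$. So \eqref{tilt} gives
$$\int_{z/C}^{Cz}\ex[X_t;\ u_0\le U_t\le u_1]\,\frac{\dd t}t\ge\frac H2.$$
By \eqref{Y} there are a constant $\kappa>0$ and a nonrandom $t_0=t_0(z)\le Cz$ such that
\begin{equation}\label{lower}
\ex[Y_{t_0};B]\ge\kappa H/z,\qquad B=\{u_0\le U_{t_0}\le u_1\}.
\end{equation}
We shall cover $B$ by three events, each contributing $o(H/z)$.

\vskip0.2cm\noindent
{\it Step 2: late passage.} Put $R=e^{\eta z/4}$. Uniformly for $u\in[u_0,u_2]$ we have $\prob(uT+\Sigma_u\ge R)\to0$. By \eqref{tilt},
$$\int_R^{R^2}\ex[X_t;\ u_0\le U_t\le u_2]\,\frac{\dd t}t=o(H).$$
The range of integration has logarithmic length $\eta z/4$. So the expectation is $o(H/z)$ at some nonrandom $t_1\in[R,R^2]$. For large $z$ we have $t_1>t_0$, and \eqref{Y} with the monotonicity of $U_t$ gives
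$$\ex[Y_{t_0};\ B,\ U_{t_1}\le u_2]=o(H/z).$$

\noindent
{\it Step 3: slow passage.} Let $D$ be the Lebesgue measure of the set of $t\in[t_0,t_1]$ with $u_1\le U_t\le u_2$. By \eqref{Y} and \eqref{tilt},
$$\ex[Y_{t_0}D]\le R^2\int_{u_1}^{u_2}e^{zg(u)}\frac{\dd u}u=O(R^2He^{-\eta z}).$$
Therefore
$$\ex[Y_{t_0};\ D\ge1/R]=O(R^3He^{-\eta z})=O(He^{-\eta z/4})=o(H/z).$$

\noindent
{\it Step 4: fast passage.} Put $x=1/R$, and let $E$ be the event that $B$ occurs, $U_{t_1}>u_2$ and $D<x$. On $E$, let $s$ be the last point of the grid $\{t_0+jx:j\ge0\}$ with $U_s\le u_1$. Then $s<t_1$. Also $U_{s+2x}>u_2$, since otherwise all of $[s+x,s+2x]$ would count towards $D$. At most three gaps longer than $x$ can meet $]s,s+2x[$, so
$$N_x(\V_{s+2x})\le N_x(\V_s)+3.$$
Put $M_i=\bar\nu(x/u_i)$ and $d=(M_2-M_1)/3$. By \eqref{H}, $d>3$ for large $z$. Hence on $E$ there is a grid point $t\le t_1+2x$ at which one of the events
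$$\{U_t\le u_1,\ N_x(\V_t)\ge M_1+d\},\qquad\{U_t\ge u_2,\ N_x(\V_t)\le M_2-d\}$$
occurs. For fixed $t$, \eqref{joint} bounds their probabilities by $\prob(N_x(u_1\J)\ge M_1+d)$ and $\prob(N_x(u_2\J)\le M_2-d)$, respectively. Apply \eqref{dev} at $x/u_2$ with $c=u_2/u_1$, and sum over the at most $R^3+3$ grid points. This gives $\prob(E)\le e^{-\kappa'z^2}$ for some $\kappa'>0$ and all large $z$. Since $Y_{t_0}\le(1+z)^{Cz/a}$,
$$\ex[Y_{t_0};E]\le\exp\big(O(z\log z)-\kappa'z^2\big)=o(H/z).$$

The events in Steps 2--4 cover $B$, which contradicts \eqref{lower}.
\endpf

\subsection{Gibbs partitions}

Let $M_\mu(\V)$ be the sum of $\prod_iv_i^{\mu_i}$ over tuples of distinct elements $v_i$ of $\V$. Taking $F(\V,a)=M_\mu(\V)\,a^{r-1}e^{-|\V|-a}$ in \eqref{palm} gives, for $n=|\mu|+r$,
$$(n-1)!\,p(\mu,r)=\int_0^\infty a^{r-1}e^{-a}G_\mu(a)\,\dd a,$$
where
\begin{equation}\label{G}
G_\mu(a)=\int_0^\infty k(a/u)\,\ex\big[M_\mu(u\J)\,e^{-uT}h(T+a/u)\big]\frac{\dd u}u.
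\end{equation}
It follows that
$$(n-1)!\,\big(r\,p(\mu,r)-n\,p(\mu,r+1)\big)=\int_0^\infty(a^re^{-a})'\,G_\mu(a)\,\dd a.$$
The derivative has integral zero and changes sign once, from plus to minus. So \eqref{pred} holds whenever every $G_\mu$ is nonincreasing.

For $k(x)=x^{-\alpha}$ with $0<\alpha<1$, the weighted frequencies define a Gibbs partition \cite{PK,gibbs}. The $(\alpha,\theta)$ partition has $h(t)$ proportional to $t^{-\theta}$.

\begin{proposition}\label{gibbsprop}
The Gibbs partition with parameters $\alpha$ and $h$ satisfies the conditions of Theorem {\rm\ref{strong}} iff $t^{-\alpha}h(t)$ agrees almost everywhere with a nonincreasing function.
\end{proposition}
{\it Proof.} If $t^{-\alpha}h(t)$ is nonincreasing, then for each $s>0$ so is
$$a\mapsto a^{-\alpha}h(s+a)=(1+s/a)^\alpha\,(s+a)^{-\alpha}h(s+a).$$
Hence every $G_\mu$ is nonincreasing.

Conversely, let $S$ be as in Theorem \ref{strong}(iv). The left side of \eqref{palm} is then $\int\ex F(\V_t\setminus\{A_t\},A_t)\,\dd t$. A gap $]g,g+b[$ contributes $\int_0^bF(\V_g,a)\,\dd a$ to the integral over $t$. So for each $F_1\ge0$, the measure $\int\ex[F_1(\V_t\setminus\{A_t\});A_t\in\dd a]\,\dd t$ has a nonincreasing density.

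The stable density is positive and continuous, and Lemma \ref{scale} recovers both $u$ and $T$ from $u\J$. Thus for any continuous probability densities $\phi_1,\phi_2$ with compact support in $]0,\infty[$, we can choose $F_1$ so that by \eqref{palm} this density is
$$\iint\phi_1(u)\,\phi_2(s)\,(a/u)^{-\alpha}h(s+a/u)\,\dd u\,\dd s.$$
Let the supports of $\phi_1$ and $\phi_2$ shrink to $1$ and $0$. These functions of $a$ converge to $a^{-\alpha}h(a)$ locally in $L^1$, so the limit is nonincreasing off a null set.
\endpf

We do not know whether this condition on $h$ remains necessary for gap representations without strong sampling.

\subsection{Perturbations of the gamma case}

{\bf Example 4} Let $k(x)=e^{-x}(1+\chi(x))$. Here $\chi$ is smooth and supported in $[1,2]$, with $|\chi|\le\epsilon\le1/4$, $|\chi'|\le2$, and $\chi'=2$ at some point. Then $k$ is not monotone. We show that ${\rm PK}(\nu)$ nevertheless satisfies \eqref{pred} when $\epsilon$ is small.

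Let $\Psi(u)=\int(1-e^{-ux})\,\nu(\dd x)$. By the Palm formula,
$$\ex\big[M_\mu(u\J)e^{-uT}\big]=e^{-\Psi(u)}\prod_i\int_0^\infty y_i^{\mu_i-1}e^{-y_i}k(y_i/u)\,\dd y_i.$$
So \eqref{G}, with $h=1$ and $v=1/u$, exhibits $G_\mu$ as a positive mixture of the functions
$$I(a)=\int_0^\infty P(v)\,k(av)\,\dd v,\qquad P(v)=v^{-1}e^{-\Psi(1/v)}\prod_ik(y_iv).$$
We have $e^{-3x/2}\le k(x)\le e^{-x/2}$ and $|k'/k|\le4$. Also $0\le u\Psi'(u)\le1$, and $|\Psi(u)-\log(1+u)|\le1$. With $s=\sum_iy_i$ it follows that
$$\frac{e^{-1-3sv/2}}{1+v}\le P(v)\le\frac{e^{1-sv/2}}{1+v},\qquad|vP'(v)|\le(2+4sv)P(v).$$
Differentiating $I$ and integrating the term with $\chi'$ by parts gives
$$I'(a)=-\int_0^\infty vP(v)\,k(av)\,\dd v-\frac1a\int_{1/a}^{2/a}\big(vP(v)e^{-av}\big)'\chi(av)\,\dd v.$$
Put $\sigma=1/(s+a)$. Restricting to $v\le\sigma$ shows that the first integral is at least $c_1\sigma^2/(1+\sigma)$. The second term has modulus at most
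$$c_2\,\epsilon\,\frac{(1+s/a)\,e^{-s/(2a)}}{a^2(1+1/a)}\le c_3\,\epsilon\,\frac{\sigma^2}{1+\sigma}.$$
The positive constants $c_1,c_2,c_3$ are absolute. For $\epsilon<c_1/c_3$ every $I$ is decreasing, and \eqref{pred} follows. So the second assertion of Theorem \ref{PKthm} fails without some hypothesis on the small jumps.

\end{document}
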